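\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[The MMP for pairs of binary forms]
{A short proof of Benoist's theorem on the birational geometry of pairs of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benoist showed that the space of pairs $[F,G]$ of binary forms of degrees $a<b$, with $G$ taken modulo $F$, is a Mori dream space whose minimal model program ends by contracting the resultant divisor. We give a short proof, over any field, that uses neither blow-ups nor Hilbert schemes. Each model is obtained by recording two consecutive graded pieces of the ideal $(F,G)$, and the last one is a secant variety of a rational normal curve. By restricting to lines, we also recover the description of the first contraction in any number of variables.
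\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Pairs of forms}

Let $k$ be a field, let $N\geq 1$ and $1\leq a<b$ be integers, and let $R_l$ be the space of forms of degree $l$ on $\PP^N$. We write $I_l$ for the degree $l$ piece of a homogeneous ideal $I$. Consider the projective bundle $\bar H^{(N)}_{a,b}\to\PP(R_a)$ with fiber $\PP(R_b/(F)_b)$ above the line $\langle F\rangle$. Its points are written $[F,G]$, and the duals of the tautological line bundles $\langle F\rangle$ and $\langle G\rangle$ are written $\cO(1,0)$ and $\cO(0,1)$.

Unless $N=a=1$, this variety has Picard rank $2$. One of its two extremal contractions is the projection to $\PP(R_a)$, and by its minimal model program (MMP) we mean the one that goes in the opposite direction. Benoist \cite{B12} studied this MMP with the aim of contracting the discriminant, and thereby of producing complete families of smooth complete intersections.

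His main result concerns the case $N=1$, in which we drop the superscript. For $0\leq i\leq a-1$, set
$$W_i=\{[F,G]\in\bar H_{a,b}\mid \deg\gcd(F,G)\geq a-i\}.$$
Thus $W_0$ is empty, and $\Delta=W_{a-1}$ is the zero locus of the resultant, a divisor of class $\cO(b,a)$. Its complement $H_{a,b}$ parametrizes coprime pairs. If $a=1$, then $H_{a,b}=\bar H_{a,b}=\PP^1$ and there is nothing to study.

\subsection{Main theorems}

Our purpose is to give a short proof of \cite[Theorem 0.8]{B12}. We prove it in the sharper form of \cite[Theorem 1.3]{B26}, where the field is arbitrary and the strata need not be normalized.

\begin{thm}[Punctual complete intersections]\label{main}
Let $2\leq a<b$.
\begin{enumerate}
\item[(i)] $\bar H_{a,b}$ is a Mori dream space, with effective cone spanned by $\cO(1,0)$ and $\Delta$.
\item[(ii)] Its MMP consists of the flips of the strict transforms of $W_1,\dots,W_{a-2}$, in this order, followed by the contraction of the strict transform of $\Delta$.
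\item[(iii)] The last model is a projective compactification of $H_{a,b}$ whose boundary has codimension $2$. It has a stratification with strata isomorphic to $H_{a-j,b+j}$, for $0\leq j\leq a-1$.
\end{enumerate}
\end{thm}

The $i$-th model will be the normalization of the closure of the image of
$$[F,G]\longmapsto\big((F,G)_{b+i-1},\,(F,G)_{b+i}\big)$$
in a product of two Grassmannians. The point is that every limit of such couples of subspaces comes, by the same formula, from a pair of forms of degrees $(a-j,b+j)$ for some $j\geq 0$ (Lemma \ref{closure}). Such pairs depend on $2j$ fewer parameters, so taking the closure adds no divisor. The Mori dream space property follows readily.

\begin{cor}\label{curves}
If $k$ is algebraically closed, every point of $H_{a,b}$ lies on a complete curve contained in $H_{a,b}$.
\end{cor}

The same linear algebra, applied on a general line of $\PP^N$, gives a quick proof of \cite[Theorem 0.6]{B12}. This result is not needed for Theorem \ref{main}.

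\begin{thm}[The first contraction]\label{first}
Let $k$ be algebraically closed, $N\geq 1$ and $1\leq a<b$. The line bundle $\cO(b-a+1,1)$ on $\bar H^{(N)}_{a,b}$ is base-point free. The curves that it contracts are exactly the curves
$$C_{P,\Pi}=\{[PL,P\Lambda^{b-a+1}]\mid (L,\Lambda)\text{ is a basis of }\Pi\},$$
where $P\in R_{a-1}$ is non-zero and $\Pi\subset R_1$ is a subspace of dimension $2$.
\end{thm}

\subsection{Related works}

The two proofs of Theorem \ref{main} that we know are due to Benoist. Both construct the models as contractions of the variety $\hat H_{a,b}$ obtained by blowing up the $W_i$ one after the other, and both need an inductive study of the centers, normal bundles and exceptional divisors of this tower. In \cite{B12}, the contractions come from a formal Euclidean algorithm, analyzed along each exceptional divisor, and Theorem \ref{first} is an input. In \cite{B26}, they come from an isomorphism between $\hat H_{a,b}$ and a multigraded Hilbert scheme. None of these steps occurs below. In return, we do not recover Benoist's results on $\hat H_{a,b}$ itself. We also leave aside his independent treatment of the case $a=1$, $N\geq 2$ by variation of GIT.

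Several of our ingredients are borrowed. The line bundles $\cL_i$, their relation with the graded pieces of $(F,G)$, and the appearance of pairs of degrees $(a-j,b+j)$ in limits of ideals are in \cite[\S3.6]{B12}; see also \cite{B26}. The recovery of an ideal from one of its graded pieces, used in Lemma \ref{immersion}, is an elementary instance of Iarrobino's ancestor ideals \cite{I}. The correspondence between coprime pairs and points of secant varieties is the apolarity of Sylvester and Macaulay \cite[\S1.3]{IK}, and we use the secant bundle of Schwarzenberger \cite{S}. Iarrobino and Yam\'eogo \cite[\S4-C]{IY} desingularize these secant varieties by spaces of graded ideals. Finally, our chain of flips is a genus $0$ relative of the one found by Thaddeus \cite{T}. What we add is that two consecutive graded pieces suffice to construct each model and to control it directly. No result of the works just mentioned is used in the proofs.

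\section{Punctual complete intersections}

In this section, $N=1$ and $2\leq a<b$. We set $S=k[x,y]$ and $\bar H=\bar H_{a,b}$. The field $k$ is arbitrary; points and fibers are geometric ones, and locally closed subsets carry their reduced structure. For a subspace $V\subset S_l$, we write
$$V:S_m=\{T\in S_{l-m}\mid S_mT\subset V\}.$$

\subsection{Two consecutive graded pieces}

For $0\leq j\leq a-1$, a \emph{pair of type $j$} is a point of $\bar H_{a-j,b+j}$, which is a smooth variety of dimension $2a-1-2j$. For $j\leq i\leq a-1$, define the open set
$$U_i^j=\{[F,G]\in\bar H_{a-j,b+j}\mid\deg\gcd(F,G)<a-i\}.$$
We have $U_i^i=\bar H_{a-i,b+i}$, because $F$ never divides $G$. We set $U_i=U_i^0=\bar H\setminus W_i$.

If $j<i$, the complement of $U_i^j$ is the image of $\PP(S_{a-i})\times\bar H_{i-j,b-a+i+j}$ under the map $(\langle P\rangle,[F',G'])\mapsto[PF',PG']$, whose fibers are finite. It is therefore irreducible, and
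\begin{equation}\label{dim}
\dim(\bar H_{a-j,b+j}\setminus U_i^j)=a+i-1-2j.
\end{equation}
In particular, $W_i$ is irreducible of dimension $a+i-1$ for $i\geq 1$.

For $-1\leq i\leq a-1$, let $\GG_i$ be the Grassmannian of subspaces of codimension $a-1-i$ in $S_{b+i}$.

\begin{lem}\label{linear}
Let $0\leq j\leq i\leq a-1$, let $[F,G]$ be a pair of type $j$, and set $I=(F,G)$ and $P=\gcd(F,G)$.
\begin{enumerate}
\item[(i)] If $\deg P<a-i$, then $I_{b+i-1}\in\GG_{i-1}$ and $I_{b+i}\in\GG_i$. Moreover, for all $m\geq 0$, one has $I_{b+i-1}:S_m=I_{b+i-1-m}$.
\item[(ii)] If $\deg P=a-i$, then $I_{b+i-1}=(P)_{b+i-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $(F)\cap(G)=(FG/P)$, we have
\begin{equation}\label{direct}
I_l=(F)_l\oplus(G)_l\qquad\text{for }l<a+b-\deg P.
\end{equation}
If in addition $l\geq b+j-1$, this space has codimension $a+b-1-l$ in $S_l$. This gives the first assertion of (i). It also gives (ii), as the two sides of the inclusion $I_{b+i-1}\subset(P)_{b+i-1}$ then have codimension $a-i$.

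To finish the proof of (i), it is enough to show that $I_l:S_1\subset I_{l-1}$ for $l<b+i$. Suppose that $xT=AF+BG$ and $yT=A'F+B'G$ have degree $l$. By \eqref{direct} in degree $l+1$, we get $yA=xA'$ and $yB=xB'$. So $x$ divides $A$ and $B$, and $T\in I$.
\end{proof}

By Lemma \ref{linear} (i), there are morphisms
$$\psi_i^j:U_i^j\to\GG_{i-1}\times\GG_i,\qquad [F,G]\mapsto\big((F,G)_{b+i-1},(F,G)_{b+i}\big)$$
for $0\leq j\leq i\leq a-1$. Note that their target does not depend on $j$.

\begin{lem}\label{immersion}
The morphism $\psi_i^j$ is a locally closed immersion.
\end{lem}

\begin{proof}
For $(V,V')\in\GG_{i-1}\times\GG_i$ with $S_1V\subset V'$, put $J_{b+i}=V'$ and $J_{b+i-1-m}=V:S_m$ for $m\geq 0$. At the point $\psi_i^j[F,G]$, Lemma \ref{linear} (i) gives $J_l=(F,G)_l$ for all $l\leq b+i$, and by \eqref{direct} the dimensions of these spaces do not depend on $[F,G]\in U_i^j$. Let $M$ be the set of those $(V,V')$ for which the $J_l$ have these dimensions. As $V:S_m$ is the kernel of $S_{b+i-1-m}\to\Hom(S_m,S_{b+i-1}/V)$, the set $M$ is locally closed and the $J_l$ form vector bundles on it. The lines $J_{a-j}$ and $J_{b+j}/S_{b-a+2j}J_{a-j}$ define a morphism $\rho:M\to\bar H_{a-j,b+j}$. The composition $\rho\circ\psi_i^j$ is the inclusion of $U_i^j$. It is an immersion, hence so is $\psi_i^j$.
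\end{proof}

Let $Z_i\subset\GG_{i-1}\times\GG_i$ be the closure of $\psi_i^0(U_i)$. The next lemma is the heart of the proof.

\begin{lem}\label{closure}
For $0\leq i\leq a-1$, one has $Z_i\subset\bigcup_{j=0}^i\psi_i^j(U_i^j)$.
\end{lem}

\begin{proof}
Consider the chains $(V_{-1},\dots,V_i)\in\GG_{-1}\times\dots\times\GG_i$ such that $V_{-1}=(F_0)_{b-1}$ for some $\langle F_0\rangle\in\PP(S_a)$, and $S_1V_{l-1}\subset V_l$ for $0\leq l\leq i$. They form a closed set. Its projection to $\GG_{i-1}\times\GG_i$ is closed and contains $\psi_i^0(U_i)$, so it contains $Z_i$. It thus suffices to prove that, for every chain, $(V_{i-1},V_i)\in\psi_i^j(U_i^j)$ for some $j\leq i$. We argue by induction on $i$.

Suppose first that $V_{i-1}=(P)_{b+i-1}$ for a form $P$ of degree $a-i$. This is the case if $i=0$. Then $S_1V_{i-1}=(P)_{b+i}$ is a hyperplane of $V_i$. Any $Q\in V_i$ outside this hyperplane satisfies $(V_{i-1},V_i)=\psi_i^i[P,Q]$.

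Otherwise $i\geq 1$, and by induction $V_{i-1}=(F,G)_{b+i-1}$ with $[F,G]\in U_{i-1}^j$ and $j\leq i-1$. We have $\deg\gcd(F,G)\leq a-i$, and equality would put us in the first case by Lemma \ref{linear} (ii). So $[F,G]\in U_i^j$. Now $V_i$ contains $S_1V_{i-1}=(F,G)_{b+i}$, and both spaces belong to $\GG_i$. Hence $(V_{i-1},V_i)=\psi_i^j[F,G]$.
\end{proof}

\subsection{The birational models}

For $0\leq i\leq a-1$, let $X_i$ be the normalization of $Z_i$. By Lemma \ref{immersion}, the smooth variety $U_i$ is an open subset of $Z_i$, above which $X_i\to Z_i$ is an isomorphism. In particular, $X_0=\bar H$. By Lemma \ref{closure}, the points of $X_i\setminus U_i$ lie over pairs of type $j\geq 1$, so that
\begin{equation}\label{boundary}
\dim(X_i\setminus U_i)\leq 2a-3=\dim X_i-2.
\end{equation}

We write divisor classes additively, and we set
$$\cL_i=\cO(b-a+i+1,\,i+1)\qquad\text{for }-1\leq i\leq a-1.$$
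These classes form an arithmetic progression, on an affine line of $\Pic(\bar H)_\QQ=\QQ^2$ that misses the origin. The first one is a positive multiple of $\cO(1,0)$, and the last one is the class of $\Delta$.

\begin{prop}\label{models}
For $0\leq i\leq a-2$, the variety $X_i$ is $\QQ$-factorial and isomorphic to $\bar H$ in codimension $1$. On $X_i$, the classes $\cL_{i-1}$ and $\cL_i$ are the pull-backs of the Pl\"ucker bundles of $\GG_{i-1}$ and $\GG_i$. They are base-point free, and their sum is ample.
\end{prop}

\begin{proof}
By \eqref{dim} and \eqref{boundary}, the complement of $U_i$ has codimension $\geq 2$ both in $\bar H$ and in $X_i$. Thus $\Cl(X_i)=\Pic(U_i)=\Pic(\bar H)$. For $l\in\{i-1,i\}$, the vector bundle $(F,G)_{b+l}$ on $U_i$ is, by \eqref{direct}, an extension of $S_l\otimes\cO(0,-1)$ by $S_{b-a+l}\otimes\cO(-1,0)$. Its determinant is $-\cL_l$, which identifies the pull-backs of the Pl\"ucker bundles. These two Cartier classes span $\Cl(X_i)_\QQ$, so $X_i$ is $\QQ$-factorial. Their sum is ample because $X_i\to\GG_{i-1}\times\GG_i$ is finite.
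\end{proof}

For $1\leq i\leq a-1$, let $c_i:X_{i-1}\to Y_i$ be the contraction defined by $\cL_{i-1}$, that is, the Stein factorization of $X_{i-1}\to\GG_{i-1}$. To find its exceptional locus, we use a standard bound \cite[Theorem 14.4 (b)]{F}: given a map from a vector bundle of rank $r$ to a vector bundle of rank $s\geq r$ on an integral variety, each component of the locus where it is not injective on fibers has codimension at most $s-r+1$.

\begin{prop}\label{exceptional}
For $1\leq i\leq a-1$, the union of the curves contracted by $c_i$ is the strict transform of $W_i$, that is, the closure of $W_i\cap U_{i-1}$ in $X_{i-1}$.
\end{prop}

\begin{proof}
Let $(V,V')\in\GG_{i-2}\times\GG_{i-1}$ denote the image of a point of $X_{i-1}$, and let $D\subset X_{i-1}$ be the locus where the inclusion $V\subset V':S_1$ is strict. This is where
$$S_{b+i-2}/V\to(S_{b+i-1}/V')^{\oplus 2},\qquad T\mapsto(xT,yT)$$
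fails to be injective. The ranks are $a-i+1$ and $2(a-i)$. So each component of $D$ has codimension at most $a-i$, hence dimension at least $a+i-1$.

By Lemma \ref{closure}, $(V,V')=\psi_{i-1}^j[F,G]$ for some $j<i$, where $P=\gcd(F,G)$ has degree at most $a-i$. We apply Lemma \ref{linear}. If $\deg P<a-i$, then $V':S_1=V$. If $\deg P=a-i$, then $V'=(P)_{b+i-1}$, and $V':S_1$ contains $(P)_{b+i-2}$, whose codimension is smaller than that of $V$. So our point belongs to $D$ if and only if $\deg P=a-i$. It follows that $D\cap U_{i-1}=W_i\cap U_{i-1}$, and from \eqref{dim} that $\dim(D\setminus U_{i-1})\leq a+i-3$. Every component of $D$ therefore meets $U_{i-1}$, and $D$ is the strict transform of $W_i$.

Outside $D$, the space $V'$ determines $V$. Since $X_{i-1}\to Z_{i-1}$ is finite, every contracted curve lies in $D$. Conversely, on $D$ the space $V'$ depends only on $\langle P\rangle\in\PP(S_{a-i})$, so $\dim c_i(D)\leq a-i<\dim D$. Being irreducible, $D$ is covered by contracted curves.
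\end{proof}

We turn to $X_{a-1}$. Set $n=a+b-2$. Then $\GG_{a-1}$ is a point, $\GG_{a-2}\simeq\PP^n$ is the space of hyperplanes of $S_n$, and $U_{a-1}^j=H_{a-j,b+j}$. Define
$$\widetilde\Sigma=\{(\langle F\rangle,V)\in\PP(S_a)\times\GG_{a-2}\mid (F)_n\subset V\},$$
a $\PP^{a-1}$-bundle over $\PP(S_a)$. Its image $\Sigma\subset\GG_{a-2}$ is the union of the linear spans of the degree $a$ divisors on the rational normal curve: it is the $a$-th secant variety of this curve.

\begin{prop}\label{last}
One has $Z_{a-1}=\Sigma$. Its normalization $X_{a-1}$ has a stratification with strata isomorphic to $H_{a-j,b+j}$, for $0\leq j\leq a-1$.
\end{prop}

\begin{proof}
The immersion $\psi_{a-1}^j$ lifts to the morphism
$$s_j:H_{a-j,b+j}\to\widetilde\Sigma,\qquad[F,G]\mapsto\big(\langle x^jF\rangle,(F,G)_n\big),$$
so its image is contained in $\Sigma$. As $\Sigma$ is irreducible of dimension at most $2a-1$, the case $j=0$ shows that $\Sigma=Z_{a-1}$. By Lemma \ref{closure}, the images of the $\psi_{a-1}^j$ cover $\Sigma$. They are disjoint, since $(F,G)_n$ determines the lower pieces of $(F,G)$ by Lemma \ref{linear} (i), hence the degree of $F$. The last of them is a $\PP^1$, so it is closed. For $j<a-1$, what we have just proved, applied to the degrees $(a-j,b+j)$, shows that the closure of the $j$-th one is the union of those of index $\geq j$. We have thus stratified $\Sigma$.

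Since $\widetilde\Sigma$ is normal, $\widetilde\Sigma\to\Sigma$ factors through a surjection $\widetilde\Sigma\to X_{a-1}$. The fibers of $\widetilde\Sigma\to\Sigma$ are linear subspaces of $\PP(S_a)$, so they are connected, and the finite morphism $\nu:X_{a-1}\to\Sigma$ is bijective. Above the $j$-th stratum, $s_j$ yields a section of $\nu$. This section is a bijective closed immersion into the preimage of the stratum, hence an isomorphism onto the reduced preimage.
\end{proof}

\begin{rem}
The secant variety $\Sigma$ is known to be normal (see \cite{CMSV}), so in fact $X_{a-1}=\Sigma$. We do not use this.
\end{rem}

\subsection{The MMP for $\bar H_{a,b}$}

Recall from \cite[Definition 1.10]{HK} what has to be checked. A normal projective variety is a Mori dream space if its movable cone is the union of the nef cones of finitely many normal projective varieties isomorphic to it in codimension $1$, itself included, each of which is $\QQ$-factorial, satisfies $\Pic_\QQ=N^1_\QQ$, and has a nef cone spanned by finitely many semi-ample classes.

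\begin{proof}[Proof of Theorem \ref{main}]
\emph{The nef cones.} Let $0\leq i\leq a-2$. The class $\cL_i$ is not ample on $X_i$, by Proposition \ref{exceptional}. Neither is $\cL_{i-1}$. For $i=0$, this is because it comes from $\PP(S_a)$. For $i\geq 1$, if it were ample, then $m\cL_{i-1}+\cL_{i-2}$ would be ample on both $X_{i-1}$ and $X_i$ for $m\gg0$. These two varieties would be the $\Proj$ of the same ring of sections, and $\cL_{i-1}$ would be ample on $X_{i-1}$, which it is not.

By Proposition \ref{models}, each of $\cL_{i-1}$ and $\cL_i$ therefore has degree $0$ on some curve of $X_i$, on which the other has positive degree. So $\Pic(X_i)_\QQ=N^1(X_i)_\QQ$, and $\Nef(X_i)$ is spanned by the base-point free classes $\cL_{i-1}$ and $\cL_i$. The union of these nef cones is the cone $K$ spanned by $\cL_{-1}$ and $\cL_{a-2}$. It is contained in the movable cone.

\emph{The movable and effective cones.} Let $E\neq\Delta$ be a prime divisor on $\bar H$, of class $\alpha\cL_{-1}+\beta\cL_{a-2}$ with $\alpha,\beta\in\QQ$. Intersecting $E$ with a curve that lies in a fiber of $\bar H\to\PP(S_a)$ but not in $E$, we get $\beta\geq0$. By Proposition \ref{exceptional}, some curve $C\subset X_{a-2}$ contracted by $c_{a-1}$ is not contained in the strict transform of $E$. It satisfies $\cL_{a-2}\cdot C=0$ and $\cL_{-1}\cdot C=(a-1)\,\cL_{a-3}\cdot C>0$, whence $\alpha\geq 0$. Thus $E\in K$.

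It follows that the effective cone is spanned by $K$ and $\Delta$, that is, by $\cO(1,0)$ and $\Delta$. A linear system without fixed components has a member not containing $\Delta$, so the movable cone is $K$. This proves (i).

\emph{The steps of the MMP.} Let $1\leq i\leq a-2$. By Proposition \ref{exceptional} and \eqref{dim}, $c_i$ is a small extremal contraction, whose exceptional locus is the strict transform of $W_i$. Since $Y_i=\Proj\bigoplus_{m\geq0}H^0(\bar H,m\cL_{i-1})$, the class $\cL_{i-1}$ also defines a morphism $X_i\to Y_i$. It is small as well, because $X_i$, $X_{i-1}$ and $Y_i$ are isomorphic in codimension $1$. Modulo $\cL_{i-1}$, we have
$$-(a-i)\cL_{i-2}\equiv\Delta\equiv(a-i)\cL_i.$$
So, relatively to $Y_i$, the divisor $\Delta$ is anti-ample on $X_{i-1}$ and ample on $X_i$. In other words, $X_i\to Y_i$ is the flip of $c_i$.

Lastly, $c_{a-1}:X_{a-2}\to Y_{a-1}$ is a divisorial contraction, with exceptional divisor the strict transform of $\Delta$, again by Proposition \ref{exceptional}. This proves (ii). The morphism $X_{a-2}\to\GG_{a-2}$ restricts to the immersion $\psi_{a-1}^0$ on $H_{a,b}$, so it is birational onto $Z_{a-1}$, and $Y_{a-1}=X_{a-1}$. Since $\dim H_{a-j,b+j}=2a-1-2j$, assertion (iii) follows from Proposition \ref{last}.
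\end{proof}

\subsection{Complete families}

The existence of complete curves needs only Lemmas \ref{linear} to \ref{closure}.

\begin{proof}[Proof of Corollary \ref{curves}]
The variety $Z_{a-1}\subset\PP^n$ has dimension $2a-1$, and the complement of $H_{a,b}$ in it has dimension at most $2a-3$. Cut $Z_{a-1}$ by $2a-2$ general hyperplanes through a given point of $H_{a,b}$. The intersection is projective, it is contained in $H_{a,b}$, and it has dimension at least $1$ at this point.
\end{proof}

\section{The first contraction}

Now $k$ is algebraically closed, $N\geq 1$ and $1\leq a<b$. Set $e=b-a+1$. For a linear map $\lambda:k^2\to k^{N+1}$ and a form $F$ on $\PP^N$, let $F_\lambda=F\circ\lambda\in S$. Two facts will be used. First, forms of the same degree that are not proportional remain so on a general line. Second, if $P=\gcd(F,G)$, then $\gcd(F_\lambda,G_\lambda)=P_\lambda$ for general $\lambda$, because a general line misses $\{F/P=G/P=0\}$.

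\begin{proof}[Proof of Theorem \ref{first}]
Define
$$\omega_{F,G}(\lambda)=x^{e-1}F_\lambda\wedge x^{e-2}yF_\lambda\wedge\dots\wedge y^{e-1}F_\lambda\wedge G_\lambda\in{\textstyle\bigwedge^{e+1}}S_b.$$
This expression has bidegree $(e,1)$ in $(F,G)$ and depends only on $G$ modulo $F$. Its coordinates, for varying $\lambda$, are therefore sections of $\cO(e,1)$. Given $[F,G]$, a general $\lambda$ satisfies $F_\lambda\neq0$ and $F_\lambda\nmid G_\lambda$, so $\omega_{F,G}(\lambda)$ is non-zero: it is the Pl\"ucker vector of $(F_\lambda,G_\lambda)_b$. Hence these sections have no common zero. We show that the fibers of the resulting morphism $[F,G]\mapsto\langle\omega_{F,G}\rangle$ that are not points are the $C_{P,\Pi}$.

If $P$, $L$ and $Q$ have degrees $a-1$, $1$ and $e$, Sylvester's formula for the resultant gives
\begin{equation}\label{factor}
\omega_{PL,PQ}(\lambda)=\Res(L_\lambda,Q_\lambda)\cdot\big(x^eP_\lambda\wedge x^{e-1}yP_\lambda\wedge\dots\wedge y^eP_\lambda\big).
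\end{equation}
When $Q=\Lambda^e$, the resultant is $\Res(L_\lambda,\Lambda_\lambda)^e$, which up to a constant depends only on the span of $L$ and $\Lambda$. So $C_{P,\Pi}$ is contracted.

Conversely, let $[F,G]\neq[F',G']$ have the same image, and set $P=\gcd(F,G)$ and $P'=\gcd(F',G')$. The map $G\mapsto\omega_{F,G}$ is linear and injective on $R_b/(F)_b$, so $F$ and $F'$ are not proportional. For general $\lambda$, the spaces $(F_\lambda,G_\lambda)_b$ and $(F'_\lambda,G'_\lambda)_b$ coincide. Call this space $V$. Then $V:S_{b-a}$ contains the independent forms $F_\lambda$ and $F'_\lambda$. If $\deg P<a-1$, this contradicts Lemma \ref{linear} (i) with $i=1$ and $j=0$. So $\deg P=a-1$, and likewise $\deg P'=a-1$. Comparing dimensions, we get $(P_\lambda)_b=V=(P'_\lambda)_b$, and we may assume that $P=P'$.

Write $[F,G]=[PL,PQ]$ and $[F',G']=[PL',PQ']$. By \eqref{factor}, the sets $\{L=Q=0\}$ and $\{L'=Q'=0\}$ meet the same lines of $\PP^N$. They are then equal, since a point outside a closed set of codimension $\geq2$ lies on a line missing this set. So, in the hyperplane $\{L=0\}$, the form $Q$ vanishes only where the non-zero linear form $L'$ does, and $Q$ is proportional to $L'^e$ modulo $L$. Symmetrically, $Q'$ is proportional to $L^e$ modulo $L'$. Both points thus lie on $C_{P,\Pi}$, where $\Pi$ is spanned by $L$ and $L'$. Finally, $[F,G]$ alone determines $\langle P\rangle$, $\langle L\rangle$ and the line spanned by $L'$ modulo $L$, hence this curve. The fiber through $[F,G]$ is therefore $C_{P,\Pi}$.
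\end{proof}

\begin{thebibliography}{99}

\bibitem{B12}
O. Benoist, \emph{On the birational geometry of the parameter space for codimension $2$ complete intersections}, arXiv:1212.4862 (2012).

\bibitem{B26}
O. Benoist, \emph{The resultant divisor is negative}, arXiv:2601.11474 (2026).

\bibitem{CMSV}
A. Conca, M. Mostafazadehfard, A. K. Singh and M. Varbaro, \emph{Hankel determinantal rings have rational singularities}, Adv. Math. \textbf{335} (2018), 111--129.

\bibitem{F}
W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{HK}
Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem{I}
A. Iarrobino, \emph{Ancestor ideals of vector spaces of forms, and level algebras}, J. Algebra \textbf{272} (2004), 530--580.

\bibitem{IK}
A. Iarrobino and V. Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

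\bibitem{IY}
A. Iarrobino and J. Yam\'eogo, \emph{The family $G_T$ of graded quotients of $k[x,y]$ of given Hilbert function}, arXiv:alg-geom/9709021 (1997).

\bibitem{S}
R. L. E. Schwarzenberger, \emph{The secant bundle of a projective variety}, Proc. London Math. Soc. (3) \textbf{14} (1964), 369--384.

\bibitem{T}
M. Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. \textbf{117} (1994), 317--353.

\end{thebibliography}

\end{document}
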